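\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amssymb}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\DPP}{\mathrm{DPP}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{0}}

\title[A fully inhomogeneous enumeration of ASMs and DPPs]{A fully inhomogeneous enumeration of alternating sign matrices and descending plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Alternating sign matrices, descending plane partitions, equidistributed statistics, Izergin--Korepin formula, nonintersecting lattice paths}

\begin{document}
\begin{abstract}
Behrend, Di Francesco and Zinn-Justin proved that four statistics on $n\times n$ alternating sign matrices (ASMs) have the same joint distribution as four statistics on descending plane partitions (DPPs) with parts at most~$n$. In this paper, their theorem is extended to an identity between two polynomials in $2n+2$ variables. The first is a sum over ASMs, with an independent spectral parameter for every row and every column, and the second is a sum over DPPs of products of local weights. One specialization of the identity is the four-statistic theorem. Another shows that $\lfloor n/2\rfloor+1$ explicit statistics on ASMs, beginning with the positions of the $1$'s in the first and last rows, have the same joint distribution as $\lfloor n/2\rfloor+1$ explicit statistics on DPPs. A number of statistics which grows with~$n$ appears to have been known only for decorated extensions of these objects. The proofs use the Izergin--Korepin formula, a partial fraction evaluation of a lattice path determinant, and a change of basis for the transfer matrices of two adjacent rows of an ASM.
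\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The number of $n\times n$ alternating sign matrices (ASMs) and the number of descending plane partitions (DPPs) with parts at most~$n$ are both $\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}$. This was shown for DPPs by Andrews~\cite{And79}, and for ASMs by Zeilberger~\cite{Zei96a} and Kuperberg~\cite{Kup96}. (An account of the history is given by Bressoud~\cite{Bre99}.) Much of the later work on the relation between the two families has sought statistics which have the same joint distribution on each.

Three such statistics were proposed by Mills, Robbins and Rumsey~\cite[Conj.~3]{MRR83}. For an ASM, they are the number of generalized inversions, the number of $-1$'s and the position of the~$1$ in the first row. The conjecture was proved by Behrend, Di Francesco and Zinn-Justin~\cite{BDZ12}, who then added the position of the~$1$ in the last row as a fourth statistic~\cite{BDZ13}. In the language of the six-vertex model, the latter result allows two of the $2n$ spectral parameters to depart from their homogeneous values.

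Fischer and Schreier-Aigner~\cite{FS23} subsequently obtained $n+3$ pairs of equidistributed statistics, by passing to two larger families: arrowed monotone triangles, and set-valued near-balanced column strict plane partitions. Their generating function has a variable for each row of an ASM. Ordinary ASMs and DPPs are recovered from it through sign-reversing involutions, after all the variables have been set to~$\pm1$. They note that, for the ordinary objects, four statistics was the best result available, and they raise the possibility that the larger families are needed for a substantial increase.

On the bijective side, Fischer and Konvalinka~\cite{FK22} have proved the ASM--DPP relation using signed sets, and a preprint of Schlosser~\cite{Sch26} announces a bijection which respects the three statistics of~\cite{MRR83}, together with an ASM counterpart of the sum of the parts of a DPP. Neither work is used here.

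This paper has two main results, both of which concern ordinary ASMs and DPPs. The first, Theorem~\ref{main}, extends the theorem of~\cite{BDZ13} from two free spectral parameters to all~$2n$, with both bulk parameters remaining arbitrary. In other words, the general partition function of the six-vertex model with domain-wall boundary conditions is shown to be a sum over DPPs of products of local weights. The second, Theorem~\ref{equi}, gives $\lfloor n/2\rfloor+1$ statistics on ASMs, and the same number on DPPs, with equal joint distributions. Each statistic is defined by a short formula, and the first two are the boundary statistics of~\cite{BDZ13}. These statistics divide each family into at least $n^{(1/2-o(1))n}$ nonempty classes, whereas the four statistics of~\cite{BDZ13} give at most~$n^6$.

Theorem~\ref{main} implies both Theorem~\ref{equi} and the four-statistic theorem. The two bulk statistics are, however, not among the statistics of Theorem~\ref{equi}, for a reason which is explained in Section~\ref{limits}.

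The paper is organized as follows. The objects, statistics and generating functions are introduced in Section~\ref{defin}. The main results are stated in Section~\ref{mainres}, where they are reduced to two further theorems, each of which has an ASM case and a DPP case. One of these, a determinant formula, is proved in Sections~\ref{ASMdet} and~\ref{DPPdet}, and the other, which interprets a specialization, is proved in Section~\ref{specsect}. Some consequences, limitations and related work are considered in Section~\ref{discuss}.

\section{Definitions}\label{defin}
\subsection{ASMs and DPPs}\label{objects}
In this section, the two families of objects are recalled, along with the encodings of them which will be needed. Throughout the paper, $n\ge2$ and
\[k=\lfloor n/2\rfloor+1.\]

For an $n\times n$ matrix $A$, denote the partial row and column sums by
\[R_{ij}=\sum_{j'=1}^jA_{ij'},\qquad C_{ij}=\sum_{i'=1}^iA_{i'j},\]
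so that $R_{i0}=C_{0j}=0$. The matrix is an ASM if each of these sums is $0$ or~$1$, and $R_{in}=C_{nj}=1$ for all $i$ and~$j$. The set of $n\times n$ ASMs is written as $\ASM(n)$.

A DPP $D$ consists of $t\ge0$ nonempty rows of positive integers, called parts. Row~$i$ has length $\lambda_i$, and its parts are $D_{ij}$ for $i\le j\le i+\lambda_i-1$. It is required that $D_{ij}\ge D_{i,j+1}$ and $D_{ij}>D_{i+1,j}$ whenever both parts exist, and that
\begin{equation}\label{rowcond}D_{11}>\lambda_1\ge D_{22}>\lambda_2\ge\dots\ge D_{tt}>\lambda_t.\end{equation}
The set of DPPs whose parts are at most $n$ is written as $\DPP(n)$. The number $j-i+1$ will be called the \emph{position} of the part $D_{ij}$. By~\eqref{rowcond}, all positions in an element of $\DPP(n)$ are at most $n-1$. A part is \emph{special} if it is smaller than its position, and \emph{nonspecial} otherwise.

Let $\mathcal G_n$ be the directed graph with vertices $(m,d)$, for $1\le m\le n$ and $0\le d\le n$, in which each vertex $(m,d)$ with $d\ge1$ has a downward edge to $(m,d-1)$ and, if $m<n$, a rightward edge to $(m+1,d)$. For $D\in\DPP(n)$, set $\lambda_0=n$ and $\lambda_{t+1}=0$. The \emph{paths of}~$D$ are the $t+1$ paths in $\mathcal G_n$ of which the $i$th runs from $(1,\lambda_{i-1})$ to $(\lambda_i+1,0)$, and takes a rightward step from $(m,d)$ exactly when row~$i$ has the part $d$ in position~$m$. For each choice of $n>\lambda_1>\dots>\lambda_t>0$, this gives a bijection from the elements of $\DPP(n)$ with these row lengths to the families of vertex-disjoint paths with these endpoints. (It is the bijection of~\cite[Sec.~6.1]{BDZ13}, with each path translated by $(1,1)$ and extended by a final downward step.)

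\subsection{Statistics for ASMs and DPPs}\label{stat}
In this section, the four statistics of~\cite{BDZ13} are recalled, and the new statistics are introduced.

For $A\in\ASM(n)$, let
\[\nu(A)=\sum_{1\le i<i'\le n}\;\sum_{1\le j'\le j\le n}A_{ij}A_{i'j'},\]
and let $\mu(A)$ be the number of $-1$'s. Let $\rho_1(A)$ count the $0$'s preceding the~$1$ in the first row, and let $\rho_2(A)$ count the $0$'s following the~$1$ in the last row. It is a standard fact (see~\cite[Sec.~5.1]{BDZ13}) that
\begin{align}\notag\nu(A)&=|\{(i,j)\mid A_{ij}=0,\ R_{ij}=C_{ij}=0\}|\\
\label{nuzero}&=|\{(i,j)\mid A_{ij}=0,\ R_{ij}=C_{ij}=1\}|.\end{align}
For $D\in\DPP(n)$, let $\nu(D)$ and $\mu(D)$ count the nonspecial and the special parts respectively. Let $\rho_1(D)$ count the parts equal to~$n$, and let $\rho_2(D)$ count the parts equal to $n-1$ together with the rows of length $n-1$.

New statistics $\kappa_1,\dots,\kappa_k$ on $\ASM(n)$ are now defined. Set $\kappa_1=\rho_1$ and $\kappa_2=\rho_2$, and for $3\le r\le k$, with $i=2r-4$, set
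\begin{align}\notag\kappa_r(A)=\sum_{j=1}^n(j-1)A_{i+1,j}
&+|\{j\mid A_{ij}=0,\ C_{ij}=1,\ R_{i,j-1}=R_{i+1,j-1}=1\}|\\[-2mm]
\label{kappaA}&-|\{j\mid A_{ij}=0,\ C_{ij}=1,\ R_{ij}=R_{i+1,j}=0\}|.\end{align}
Thus, $\kappa_3$ is associated with rows $2$ and~$3$, $\kappa_4$ with rows $4$ and~$5$, and so on. The last two terms of~\eqref{kappaA} involve the $0$'s of row~$i$ for which the entries above sum to~$1$. Such a~$0$ contributes $+1$ if the entries of rows $i$ and $i+1$ in the columns to its left sum to~$2$, and contributes $-1$ if those in the columns to its right sum to~$2$.

For $D\in\DPP(n)$ and $1\le v\le n$, let
\begin{equation}\label{ell}\ell_v(D)=(\text{number of rows of length at least }v)-|\{(i,j)\mid D_{ij}=j-i+1-v\}|.\end{equation}
The corresponding statistics on $\DPP(n)$ are then defined, for $1\le r\le k$, by
\begin{equation}\label{kappaD}\kappa_r(D)=(\text{number of parts equal to }n+1-r)+\ell_{n+1-r}(D).\end{equation}
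The last term of~\eqref{ell} vanishes for $v\ge n-1$, so that again $\kappa_1=\rho_1$ and $\kappa_2=\rho_2$.

For instance, the examples used in~\cite{BDZ13}, for which $n=6$ and $k=4$, are
\[A=\begin{pmatrix}0&0&0&1&0&0\\0&1&0&-1&1&0\\1&-1&1&0&0&0\\0&0&0&1&0&0\\0&1&0&-1&0&1\\0&0&0&1&0&0\end{pmatrix},\qquad
D=\begin{matrix}6&6&6&5&2\\&4&4&1\\&&3\end{matrix}\;.\]
The values of $(\kappa_1,\kappa_2,\kappa_3,\kappa_4)$ are $(3,2,1,2)$ for $A$, and $(3,2,3,2)$ for~$D$.

The generating functions for the new statistics are
\[Y^\ASM_n(z_1,\dots,z_k)=\sum_{A\in\ASM(n)}\prod_{r=1}^kz_r^{\kappa_r(A)},\qquad
Y^\DPP_n(z_1,\dots,z_k)=\sum_{D\in\DPP(n)}\prod_{r=1}^kz_r^{\kappa_r(D)}.\]

\subsection{Inhomogeneous generating functions for ASMs and DPPs}\label{genfun}
In this section, a weight is assigned to each ASM and each DPP, as a product of $n^2$ local factors.

Let $x$, $w$, $\bz=(z_1,\dots,z_n)$ and $\bs=(s_1,\dots,s_n)$ be indeterminates, and set
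\begin{equation}\label{abf}a(u,v)=u+v+wuv,\qquad b(u,v)=1-xuv,\qquad f(u,v)=1+wu+xuv.\end{equation}
For $A\in\ASM(n)$ and $1\le i,j\le n$, let
\begin{equation}\label{WA}W_{ij}(A)=\begin{cases}
f(s_j,s_j),&A_{ij}=1,\\
f(z_i,z_i),&A_{ij}=-1,\\
x\,a(z_i,s_j),&A_{ij}=0,\ R_{ij}=C_{ij}=0,\\
a(z_i,s_j),&A_{ij}=0,\ R_{ij}=C_{ij}=1,\\
b(z_i,s_j),&A_{ij}=0,\ R_{ij}\ne C_{ij}.\end{cases}\end{equation}
For $D\in\DPP(n)$ and $1\le m,d\le n$, the weight depends on the step, if any, which the paths of~$D$ take from the vertex $(m,d)$:
\begin{equation}\label{WD}W_{md}(D)=\begin{cases}
x\,a(z_d,s_{d-m+1}),&\text{rightward step, }d\ge m,\\
f(s_{d-m+1},s_m),&\text{downward step, }d\ge m,\\
f(z_{m-d},z_d),&\text{rightward step, }d<m,\\
a(z_{m-d},s_m),&\text{downward step, }d<m,\\
b(z_d,s_m),&\text{no step}.\end{cases}\end{equation}
The inhomogeneous generating functions are the polynomials
\begin{align*}Z^\ASM_n(x,w;\bz;\bs)&=\sum_{A\in\ASM(n)}\;\prod_{i,j=1}^nW_{ij}(A),\\
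Z^\DPP_n(x,w;\bz;\bs)&=\sum_{D\in\DPP(n)}\;\prod_{m,d=1}^nW_{md}(D).\end{align*}
For example,
\begin{align*}
Z^\ASM_2&=f(s_1,s_1)f(s_2,s_2)\bigl(b(z_1,s_2)b(z_2,s_1)+x\,a(z_1,s_1)a(z_2,s_2)\bigr),\\
Z^\DPP_2&=f(s_1,s_1)\bigl(f(s_2,s_1)b(z_1,s_2)b(z_2,s_2)+x\,f(s_1,s_2)a(z_1,s_2)a(z_2,s_2)\bigr).\end{align*}

Both functions simplify at $\bs=\bo=(0,\dots,0)$, since $a(z,0)=z$ and $b(z,0)=f(0,0)=1$. Let $\nu_i(A)$ be the number of $j$ with $A_{ij}=0$ and $R_{ij}=C_{ij}$, and let $\mu_i(A)$ be the number of $-1$'s in row~$i$. Then~\eqref{nuzero} gives
\begin{equation}\label{ZA0}Z^\ASM_n(x,w;\bz;\bo)=\sum_{A\in\ASM(n)}x^{\nu(A)}\prod_{i=1}^nz_i^{\nu_i(A)}f(z_i,z_i)^{\mu_i(A)}.\end{equation}
Note that $\nu_1=\rho_1$, $\nu_n=\rho_2$ and $\mu_1=\mu_n=0$.

Along the $i$th path of a DPP, $m-d$ increases by~$1$ at each step, from $1-\lambda_{i-1}\le0$ to $\lambda_i+1$. Hence, for $v\ge1$, this path takes one step from a vertex with $m-d=v$ if $\lambda_i\ge v$, and no such step otherwise. The step is rightward exactly when row~$i$ has a part which is $v$ less than its position. It follows that $\ell_v(D)$ is the total number of downward steps from vertices with $m-d=v$, and so
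\begin{multline}\label{ZD0}Z^\DPP_n(x,w;\bz;\bo)=\\
\sum_{D\in\DPP(n)}x^{\nu(D)}\prod_{v=1}^nz_v^{\ell_v(D)}
\prod_{D_{ij}\text{ nonspecial}}z_{D_{ij}}\prod_{D_{ij}\text{ special}}f(z_{j-i+1-D_{ij}},z_{D_{ij}}).\end{multline}

\section{Main results}\label{mainres}
In this section, the results are stated, and the implications among them are established. The remaining proofs occupy Sections~\ref{ASMdet}--\ref{specsect}.

The result to be generalized is the following.
\begin{theorem*}[Behrend, Di Francesco, Zinn-Justin {\cite[Thm.~1]{BDZ13}}]
For all $n$,
\begin{equation}\label{BDZ}\sum_{A\in\ASM(n)}x^{\nu(A)}y^{\mu(A)}z_1^{\rho_1(A)}z_2^{\rho_2(A)}
=\sum_{D\in\DPP(n)}x^{\nu(D)}y^{\mu(D)}z_1^{\rho_1(D)}z_2^{\rho_2(D)}.\end{equation}
\end{theorem*}

The first main result replaces the four variables of~\eqref{BDZ} by $2n+2$.
\begin{theorem}\label{main}
As polynomials in $x$, $w$, $z_1,\dots,z_n$ and $s_1,\dots,s_n$,
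\[Z^\ASM_n(x,w;\bz;\bs)=Z^\DPP_n(x,w;\bz;\bs).\]
\end{theorem}

The second main result is an equidistribution of $k=\lfloor n/2\rfloor+1$ statistics.
\begin{theorem}\label{equi}
For all integers $p_1,\dots,p_k$, the sets
\begin{gather*}\{A\in\ASM(n)\mid\kappa_1(A)=p_1,\dots,\kappa_k(A)=p_k\},\\
\{D\in\DPP(n)\mid\kappa_1(D)=p_1,\dots,\kappa_k(D)=p_k\}\end{gather*}
have the same size, and this size is unchanged if $p_1,\dots,p_k$ are permuted. Equivalently, $Y^\ASM_n$ and $Y^\DPP_n$ are the same symmetric polynomial.
\end{theorem}
For example, in terms of monomial symmetric polynomials in $z_1$, $z_2$ and~$z_3$,
\begin{multline*}Y^\ASM_4=Y^\DPP_4=1+m_1+m_{11}+m_{21}+2m_{111}+m_{22}+m_{211}\\
+m_{221}+m_{311}+m_{321}+2m_{222}+m_{322}+m_{332}+m_{333}.\end{multline*}

These results will be obtained from two statements which are proved for ASMs and for DPPs separately. Write $\Delta(\bz)=\prod_{1\le i<j\le n}(z_j-z_i)$.
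\begin{theorem}\label{det}
For $Z=Z^\ASM$ and for $Z=Z^\DPP$,
\begin{equation}\label{deteq}Z_n(x,w;\bz;\bs)=
\frac{\prod_{j=1}^nf(s_j,s_j)\,\prod_{i,j=1}^na(z_i,s_j)\,b(z_i,s_j)}{\Delta(\bz)\,\Delta(\bs)}
\det_{1\le i,j\le n}\left(\frac1{a(z_i,s_j)\,b(z_i,s_j)}\right).\end{equation}
In particular, $Z_n(x,w;\bz;\bs)$ is symmetric in $z_1,\dots,z_n$, and in $s_1,\dots,s_n$.
\end{theorem}
The ASM case of Theorem~\ref{det} is the Izergin--Korepin formula~\cite{Ize87,Kor82} in different variables, so only the DPP case is new.
\begin{theorem}\label{spec}
For $(Y,Z)=(Y^\ASM,Z^\ASM)$ and for $(Y,Z)=(Y^\DPP,Z^\DPP)$,
\begin{equation}\label{speceq}Y_n(z_1,\dots,z_k)=Z_n\bigl(1,-1;(z_1,\dots,z_k,1,\dots,1);\bo\bigr).\end{equation}
\end{theorem}

Theorem~\ref{main} is immediate from Theorem~\ref{det}, and Theorem~\ref{equi} is immediate from Theorems~\ref{det} and~\ref{spec}.

Identity~\eqref{BDZ} is not used in any of the proofs, and it can be recovered as follows. Set $\bs=\bo$ and $w=y-x-1$, so that $f(1,1)=y$. Evaluating~\eqref{ZA0} at $(z_1,1,\dots,1,z_2)$ gives the LHS of~\eqref{BDZ}. Now evaluate~\eqref{ZD0} at $(1,\dots,1,z_2,z_1)$. For a special part $d$ in position~$m$, the indices $m-d$ and~$d$ are positive and have sum at most $n-1$. Both are therefore at most $n-2$, and the part has weight~$y$. In particular, all parts equal to $n-1$ or~$n$ are nonspecial, and the RHS of~\eqref{BDZ} is obtained. The two evaluations agree by Theorem~\ref{main} and the symmetry in~$\bz$.

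\section{Proof of the ASM case of Theorem 3}\label{ASMdet}
\subsection{The Izergin--Korepin formula}
In this section, the formula is stated in the form given in~\cite[Sec.~5.3]{BDZ13}, with configurations of the six-vertex model replaced by ASMs as in~\cite[Sec.~5.1]{BDZ13}.
\begin{theorem*}[Izergin~\cite{Ize87}, Korepin~\cite{Kor82}]
Let
\[\bar a_{ij}=u_iq-v_jq^{-1},\qquad\bar b_{ij}=u_iq^{-1}-v_jq,\qquad\bar c_{ij}=(q^2-q^{-2})u_i^{1/2}v_j^{1/2}.\]
For $A\in\ASM(n)$, let $\overline W_{ij}(A)$ be $\bar c_{ij}$ if $A_{ij}\ne0$, $\bar a_{ij}$ if $A_{ij}=0$ and $R_{ij}=C_{ij}$, and $\bar b_{ij}$ otherwise. Then
\begin{equation}\label{IK}\sum_{A\in\ASM(n)}\;\prod_{i,j=1}^n\overline W_{ij}(A)=
\frac{\prod_{i,j=1}^n\bar a_{ij}\bar b_{ij}}{\prod_{1\le i<j\le n}(u_i-u_j)(v_j-v_i)}
\det_{1\le i,j\le n}\left(\frac{\bar c_{ij}}{\bar a_{ij}\bar b_{ij}}\right).\end{equation}
\end{theorem*}

\subsection{Change of variables}
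In this section,~\eqref{IK} is converted into~\eqref{deteq}.

Since~\eqref{deteq} is an identity of rational functions, it may be assumed that $x=\xi^2$ and $w=-\xi(q^2+q^{-2})$, with $\xi$ and $q$ generic. Then $p=\xi q^{\pm2}$ satisfies $p^2+wp+x=0$, and hence
\begin{equation}\label{factor}\begin{split}(1-\xi q^{\pm2}z)(1-\xi q^{\pm2}s)&=b(z,s)-\xi q^{\pm2}a(z,s),\\
(1-\xi q^2z)(1-\xi q^{-2}z)&=f(z,z).\end{split}\end{equation}
Set $g_i=1-\xi q^{-2}z_i$, $h_j=1-\xi q^2s_j$ and
\begin{gather*}u_i=\frac{1-\xi q^2z_i}{q\,g_i},\qquad v_j=\frac{q\,(1-\xi q^{-2}s_j)}{h_j},\qquad\eta_{ij}=\frac{q^{-2}-q^2}{g_ih_j},\\
\alpha_i=-q^{1/2}g_iu_i^{1/2},\qquad\beta_j=q^{-1/2}h_jv_j^{1/2}.\end{gather*}
It follows from~\eqref{factor} that $\alpha_i^2=f(z_i,z_i)$, $\beta_j^2=f(s_j,s_j)$ and
\[\bar a_{ij}=\eta_{ij}\,\xi\,a(z_i,s_j),\qquad\bar b_{ij}=\eta_{ij}\,b(z_i,s_j),\qquad\bar c_{ij}=\eta_{ij}\,\alpha_i\beta_j.\]
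A direct calculation also gives
\[(u_i-u_j)(v_j-v_i)=\xi^2\eta_{ij}\eta_{ji}(z_j-z_i)(s_j-s_i).\]

In every row and column of an ASM, the $1$'s outnumber the $-1$'s by one. Therefore,
\[\prod_{A_{ij}\ne0}\alpha_i\beta_j=\prod_{i=1}^n\frac{\alpha_i}{\beta_i}\prod_{A_{ij}=-1}f(z_i,z_i)\prod_{A_{ij}=1}f(s_j,s_j).\]
By~\eqref{nuzero}, the factors $\xi$ in the weight of $A$ multiply to~$x^{\nu(A)}$. So, the LHS of~\eqref{IK} is $\prod_{i,j}\eta_{ij}\,\prod_i(\alpha_i/\beta_i)\,Z^\ASM_n(x,w;\bz;\bs)$.

Since $\eta_{ij}$ is the product of a function of $i$ and a function of~$j$, the determinant in~\eqref{IK} is $\prod_i\alpha_i\beta_i/(\xi\eta_{ii})$ times the determinant in~\eqref{deteq}. The prefactor in~\eqref{IK} is
\[\frac{\xi^{n^2}\prod_{i,j}\eta_{ij}^2\,a(z_i,s_j)\,b(z_i,s_j)}{\xi^{n^2-n}\,\Delta(\bz)\,\Delta(\bs)\prod_{i\ne j}\eta_{ij}}.\]
Dividing both sides of~\eqref{IK} by $\prod_{i,j}\eta_{ij}\prod_i(\alpha_i/\beta_i)$ now gives the ASM case of~\eqref{deteq}.

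\section{Proof of the DPP case of Theorem 3}\label{DPPdet}
\subsection{A lattice path determinant}
In this section, $Z^\DPP_n$ is written as a determinant. The argument follows~\cite[Sec.~6.3]{BDZ13}, with different weights.

For $1\le m,d\le n$, define
\begin{equation}\label{HV}(H_{md},V_{md})=\frac1{b(z_d,s_m)}\times\begin{cases}
\bigl(x\,a(z_d,s_{d-m+1}),\ f(s_{d-m+1},s_m)\bigr),&d\ge m,\\
\bigl(f(z_{m-d},z_d),\ a(z_{m-d},s_m)\bigr),&d<m.\end{cases}\end{equation}
Give the rightward and downward edges of $\mathcal G_n$ from $(m,d)$ the weights $H_{md}$ and $V_{md}$ respectively, and let the weight of a path, or of a family of paths, be the product of its edge weights. By~\eqref{WD}, $\prod_{m,d}W_{md}(D)$ is $\prod_{m,d}b(z_d,s_m)$ times the weight of the family of paths of~$D$. For $0\le i\le n-1$ and $1\le j\le n$, let $M_{ij}$ be the total weight of the paths from $(1,j)$ to $(i+1,0)$.

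\begin{theorem*}[Lindstr\"om~\cite{Lin73}; Gessel, Viennot~\cite{GV85}]
Let $U_1,\dots,U_p$ and $U'_1,\dots,U'_p$ be vertices of a finite acyclic directed graph with edge weights. Suppose that every family of $p$ vertex-disjoint paths from the former vertices to the latter joins $U_j$ to $U'_j$ for each~$j$. Then the total weight of these families is the determinant of the matrix whose $(i,j)$ entry is the total weight of the paths from $U_j$ to~$U'_i$.
\end{theorem*}

Let $S\subseteq\{1,\dots,n-1\}$. Take the vertices $(1,j)$ with $j\in S\cup\{n\}$ as starting points, and the vertices $(i+1,0)$ with $i\in\{0\}\cup S$ as endpoints, each in increasing order. The hypothesis of the theorem holds by planarity. Hence, the total weight of the path families of the DPPs whose set of row lengths is $S$ is the minor of $M$ with rows $\{0\}\cup S$ and columns $S\cup\{n\}$.

The sum of these minors over all $S$ is the determinant of the matrix
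\[K=\bigl(M_{ij}-\delta_{ij}\bigr)_{0\le i\le n-1;\,1\le j\le n}.\]
Indeed, in the expansion of $\det K$, the minor for $S$ arises by selecting the term $-\delta_{ii}$ for each $i\in\{1,\dots,n-1\}\setminus S$. This term lies in the $(i+1)$th row and $i$th column, so its sign is cancelled by its contribution $(-1)^{2i+1}$ to the sign in the Laplace expansion. Therefore,
\begin{equation}\label{ZK}Z^\DPP_n(x,w;\bz;\bs)=\det K\,\prod_{i,j=1}^nb(z_i,s_j).\end{equation}

\subsection{Rational functions attached to the vertices}
In this section, certain linear combinations of the rows of $K$ are evaluated in closed form.

Let $s$ be a further indeterminate. For any $z$, $u$ and $s'$,
\begin{align}\label{three1}b(z,s')\,f(u,s)&=x\,a(z,u)\,(s-s')+f(u,s')\,b(z,s),\\
\label{three2}b(z,s')\,a(u,s)&=f(u,z)\,(s-s')+a(u,s')\,b(z,s).\end{align}
To verify these, note that in each equation the two sides have degree at most~$1$ in~$s$, and agree at $s=s'$. The coefficient of $s$ is $xu\,b(z,s')$ on both sides of~\eqref{three1}, and $(1+wu)\,b(z,s')$ on both sides of~\eqref{three2}.

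For $0\le r\le n$, let $E_r(s)=\prod_{v=1}^rf(s_v,s)$ and $E_{-r}(s)=\prod_{v=1}^ra(z_v,s)^{-1}$. For $1\le m\le n+1$ and $0\le d\le n$, let
\[\psi_{m,d}(s)=E_{d-m+1}(s)\,\frac{\prod_{l=1}^{m-1}(s-s_l)}{\prod_{e=1}^db(z_e,s)}.\]
If $1\le m,d\le n$, then $\psi_{m,d}$, $\psi_{m+1,d}$ and $\psi_{m,d-1}$ are obtained by multiplying one and the same function by $E_{d-m+1}(s)/E_{d-m}(s)$, by $s-s_m$ and by $b(z_d,s)$ respectively. The first of these factors is $f(s_{d-m+1},s)$ if $d\ge m$, and $a(z_{m-d},s)$ if $d<m$. Applying~\eqref{three1} in the former case and~\eqref{three2} in the latter, with $z=z_d$ and $s'=s_m$, gives
\begin{equation}\label{rec}\psi_{m,d}=H_{md}\,\psi_{m+1,d}+V_{md}\,\psi_{m,d-1},\qquad1\le m,d\le n.\end{equation}

Start from $\psi_{1,j}$, and apply~\eqref{rec} repeatedly until each term has $d=0$ or $m=n+1$. The coefficients which accumulate are sums of path weights, and the outcome is
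\[\psi_{1,j}=\sum_{i=0}^{n-1}M_{ij}\,\psi_{i+1,0}+(\text{a linear combination of }\psi_{n+1,1},\dots,\psi_{n+1,n}),\]
with all coefficients independent of~$s$. Each $\psi_{n+1,d}$, including $\psi_{n+1,0}$, vanishes at $s=s_1,\dots,s_n$. Hence, for $1\le m,j\le n$,
\begin{equation}\label{rowcomb}\sum_{i=0}^{n-1}\psi_{i+1,0}(s_m)\,K_{ij}=\psi_{1,j}(s_m)-\psi_{j+1,0}(s_m).\end{equation}
The functions appearing here are
\begin{equation}\label{bdry}\psi_{1,j}(s)=\prod_{e=1}^j\frac{f(s_e,s)}{b(z_e,s)},\qquad\psi_{j+1,0}(s)=\prod_{e=1}^j\frac{s-s_e}{a(z_e,s)}.\end{equation}
In particular, $\psi_{i+1,0}(s_m)=0$ for $m\le i$, so the matrix which multiplies $K$ in~\eqref{rowcomb} is triangular. Taking determinants gives
\begin{equation}\label{detK1}\frac{\Delta(\bs)}{\prod_{1\le e<m\le n}a(z_e,s_m)}\,\det K=\det_{1\le m,j\le n}\bigl(\psi_{1,j}(s_m)-\psi_{j+1,0}(s_m)\bigr).\end{equation}

\subsection{Application of partial fractions}
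In this section, the determinant on the RHS of~\eqref{detK1} is reduced to that of~\eqref{deteq}.

The essential observation is that the two products in~\eqref{bdry} are values of a single rational function. Specifically, if
\[F_j(\sigma)=\prod_{e=1}^j\frac{1+ws_e+s_e\sigma}{1-z_e\sigma},\]
then $\psi_{1,j}(s)=F_j(xs)$ and $\psi_{j+1,0}(s)=F_j(-w-1/s)$. The partial fraction expansion of $F_j$ has the form
\[F_j(\sigma)=\gamma_{0j}+\sum_{e=1}^j\frac{\gamma_{ej}}{1-z_e\sigma},\qquad\text{with}\qquad
\gamma_{jj}=\frac{\prod_{e=1}^ja(z_j,s_e)}{z_j\prod_{e=1}^{j-1}(z_j-z_e)}.\]
The constant $\gamma_{0j}$ cancels from the difference of the two values. Since $a(z,s)-s\,b(z,s)=z\,f(s,s)$, it follows that
\[\psi_{1,j}(s)-\psi_{j+1,0}(s)=\sum_{e=1}^j\gamma_{ej}\left(\frac1{b(z_e,s)}-\frac s{a(z_e,s)}\right)
=\sum_{e=1}^j\frac{f(s,s)}{a(z_e,s)\,b(z_e,s)}\,z_e\gamma_{ej}.\]
Thus, the matrix on the RHS of~\eqref{detK1} is a product of two matrices, of which the second is triangular with diagonal entries $z_j\gamma_{jj}$. Its determinant is therefore
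\begin{equation}\label{detK2}\frac{\prod_{m=1}^nf(s_m,s_m)\,\prod_{1\le e\le j\le n}a(z_j,s_e)}{\Delta(\bz)}\,\det_{1\le m,e\le n}\left(\frac1{a(z_e,s_m)\,b(z_e,s_m)}\right).\end{equation}
The factors $a(z_i,s_j)$ with $i<j$ occur in~\eqref{detK1}, and those with $i\ge j$ occur in~\eqref{detK2}. Solving~\eqref{detK1} for $\det K$ and substituting into~\eqref{ZK} gives the DPP case of~\eqref{deteq}. This completes the proofs of Theorems~\ref{det} and~\ref{main}.

\section{Proof of Theorem 4}\label{specsect}
Throughout this section, $x=1$, $w=-1$ and $\bs=\bo$, so that
\begin{equation}\label{fspec}f(u,v)=1-u+uv,\qquad f(1,v)=v,\qquad f(u,1)=1.\end{equation}
By the symmetry in Theorem~\ref{det}, the sequence $(z_1,\dots,z_k,1,\dots,1)$ in~\eqref{speceq} may be replaced by any rearrangement $(\zeta_1,\dots,\zeta_n)$ of it.

\subsection{The DPP case}
In this section, a rearrangement is chosen for which each DPP has a monomial weight.

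Let $\zeta_{n+1-r}=z_r$ for $1\le r\le k$, and let all other $\zeta_v$ be~$1$. Since $n+1-k=\lceil n/2\rceil$, this means that $\zeta_v=1$ for all $v<n/2$. If $d$ is a special part in position~$m$, then $(m-d)+d\le n-1$, so at least one of $\zeta_{m-d}$ and $\zeta_d$ is~$1$. In either case,~\eqref{fspec} gives $f(\zeta_{m-d},\zeta_d)=\zeta_d$. Hence every part~$d$, whether special or not, contributes the factor $\zeta_d$ to~\eqref{ZD0}. By~\eqref{kappaD}, the summand for $D$ is then $\prod_{r=1}^kz_r^{\kappa_r(D)}$, as required.

\subsection{Reduction of the ASM case to two rows}
In this section, the ASM case is reduced to an identity for a pair of adjacent rows. An argument term by term is not available here, because a $-1$ in a row with parameter $z$ has weight $1-z+z^2$.

Let $\zeta_1=z_1$, $\zeta_n=z_2$ and $\zeta_{2r-4}=z_r$ for $3\le r\le k$, and let all other $\zeta_i$ be~$1$. Since $2k-3\le n-1$, the pairs of rows $\{2r-4,2r-3\}$, for $3\le r\le k$, are disjoint and contain neither the first row nor the last. In~\eqref{ZA0}, the first and last rows contribute $z_1^{\kappa_1(A)}z_2^{\kappa_2(A)}$, and each row with $\zeta_i=1$ contributes~$1$.

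Partition $\ASM(n)$ into classes by prescribing the vector $(C_{i1},\dots,C_{in})$ for every $i$ which is not of the form $2r-4$ with $3\le r\le k$. Within a class, all rows outside the pairs are fixed, and the pairs can be filled independently of each other. Moreover, for $r\ge3$, $\kappa_r$ depends only on the filling of its own pair. The sums over a class of the summands of~\eqref{ZA0}, and of the monomials $\prod_rz_r^{\kappa_r(A)}$, therefore both factorize over the pairs.

So, fix $r\ge3$, put $i=2r-4$ and $z=z_r$, and let $\alpha_j=C_{i-1,j}$ and $\beta_j=C_{i+1,j}$ be prescribed. It suffices to show that
\begin{equation}\label{tworow}\sum z^{\nu_i}\,(1-z+z^2)^{\mu_i}=\sum z^{\kappa_r},\end{equation}
where both sums run over all admissible fillings of rows $i$ and $i+1$.

\subsection{Change of basis for the transfer matrices}
In this section,~\eqref{tworow} is proved by writing each side as an entry of a product of $4\times4$ matrices.

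A filling is determined by its sequence of states $\sigma_j=(R_{ij},R_{i+1,j})\in\{00,01,10,11\}$, for $0\le j\le n$, with $\sigma_0=00$ and $\sigma_n=11$. The entries in column~$j$ are given by $(A_{ij},A_{i+1,j})=\sigma_j-\sigma_{j-1}$. A sequence of states is admissible exactly when, for each~$j$,
\[A_{ij}+A_{i+1,j}=\beta_j-\alpha_j\qquad\text{and}\qquad C_{ij}=\alpha_j+A_{ij}\in\{0,1\}.\]

Put $c=1-z+z^2$. On the LHS of~\eqref{tworow}, column~$j$ contributes $c$ if $A_{ij}=-1$, $z$ if $A_{ij}=0$ and $R_{ij}=C_{ij}$, and~$1$ otherwise. Record this factor in row $\sigma_{j-1}$ and column $\sigma_j$ of a matrix $T_{\alpha_j\beta_j}$, with $0$ for inadmissible transitions. With the states in the order $00$, $01$, $10$, $11$,
\begin{alignat*}{2}
T_{00}&=\begin{pmatrix}z&0&0&0\\0&z&1&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad&
T_{11}&=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&c&z&0\\0&0&0&z\end{pmatrix},\\
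T_{01}&=\begin{pmatrix}0&z&1&0\\0&0&0&1\\0&0&0&1\\0&0&0&0\end{pmatrix},\qquad&
T_{10}&=\begin{pmatrix}0&0&0&0\\1&0&0&0\\c&0&0&0\\0&c&z&0\end{pmatrix}.\end{alignat*}
The LHS of~\eqref{tworow} is the $(00,11)$ entry of $T_{\alpha_1\beta_1}\cdots T_{\alpha_n\beta_n}$.

For the RHS, note that $\sum_{j=1}^n(j-1)A_{i+1,j}=\sum_{j=1}^n(1-R_{i+1,j})$, because row $i+1$ has sum~$1$. Writing $[P]$ for $1$ or $0$ according as $P$ is true or false,~\eqref{kappaA} becomes $\kappa_r=\sum_{j=1}^n\varepsilon_j$, where
\[\varepsilon_j=[R_{i+1,j}=0]+[A_{ij}=0,\ C_{ij}=1]\,\bigl([\sigma_{j-1}=11]-[\sigma_j=00]\bigr).\]
Recording the factors $z^{\varepsilon_j}$ in the same way gives the matrices
\begin{alignat*}{2}
T'_{00}&=\begin{pmatrix}z&0&0&0\\0&1&z&0\\0&0&z&0\\0&0&0&1\end{pmatrix},\qquad&
T'_{11}&=\begin{pmatrix}1&0&0&0\\0&1&0&0\\0&1&z&0\\0&0&0&z\end{pmatrix},\\
T'_{01}&=\begin{pmatrix}0&1&z&0\\0&0&0&1\\0&0&0&1\\0&0&0&0\end{pmatrix},\qquad&
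T'_{10}&=\begin{pmatrix}0&0&0&0\\1&0&0&0\\z&0&0&0\\0&1&z^2&0\end{pmatrix},\end{alignat*}
and the RHS of~\eqref{tworow} is the $(00,11)$ entry of $T'_{\alpha_1\beta_1}\cdots T'_{\alpha_n\beta_n}$.

Now let $G$ be the block diagonal matrix with blocks $(1)$, $B$ and $(1)$, where
\[B=\begin{pmatrix}1&0\\1-z&z\end{pmatrix}.\]
Then $T_{\alpha\beta}\,G=G\,T'_{\alpha\beta}$ for all $\alpha,\beta\in\{0,1\}$. For $\alpha\beta=00$ and $\alpha\beta=11$, this amounts to
\begin{gather*}\begin{pmatrix}z&1\\0&1\end{pmatrix}B=\begin{pmatrix}1&z\\1-z&z\end{pmatrix}=B\begin{pmatrix}1&z\\0&z\end{pmatrix},\\
\begin{pmatrix}1&0\\c&z\end{pmatrix}B=\begin{pmatrix}1&0\\1&z^2\end{pmatrix}=B\begin{pmatrix}1&0\\1&z\end{pmatrix},\end{gather*}
while for $\alpha\beta=01$ and $\alpha\beta=10$, it amounts to
\[(z,1)B=(1,z),\qquad\begin{pmatrix}1\\1\end{pmatrix}=B\begin{pmatrix}1\\1\end{pmatrix},\qquad
(c,z)B=(1,z^2),\qquad\begin{pmatrix}1\\c\end{pmatrix}=B\begin{pmatrix}1\\z\end{pmatrix}.\]
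Consequently,
\[T_{\alpha_1\beta_1}\cdots T_{\alpha_n\beta_n}\,G=G\,T'_{\alpha_1\beta_1}\cdots T'_{\alpha_n\beta_n}.\]
Multiplication of a matrix by $G$, on either side, leaves its $(00,11)$ entry unchanged, so~\eqref{tworow} follows. This completes the proofs of Theorems~\ref{spec} and~\ref{equi}.

\section{Discussion}\label{discuss}
To summarize, the ASM and DPP generating functions were each identified with the Izergin--Korepin determinant, and it was then shown that, at $x=1$, $w=-1$ and $\bs=\bo$, about half of the variables $z_i$ can be kept while each object is given a monomial weight. Some consequences and limitations of these results are now described.

\subsection{Special cases}
In this section, two further consequences of the main theorems are noted.

By the symmetry in Theorem~\ref{equi}, any two of the statistics $\kappa_1,\dots,\kappa_k$ have the same joint distribution as $\rho_1$ and~$\rho_2$. In particular, each $\kappa_r$ takes only the values $0,\dots,n-1$, and by the refined ASM theorem of Zeilberger~\cite{Zei96b}, the number of ASMs, or of DPPs, with $\kappa_r=p$ is
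\[\frac{(n+p-1)!\,(2n-p-2)!}{(2n-2)!\,p!\,(n-p-1)!}\,\prod_{l=0}^{n-2}\frac{(3l+1)!}{(n+l-1)!}.\]

The variables $s_j$ give access to adjacent boundaries of an ASM, which lie outside the scope of~\eqref{BDZ}. Let $Z^{\mathrm{adj}}_n(z,z')=\sum_{A\in\ASM(n)}x^{\nu(A)}y^{\mu(A)}z^{\rho_1(A)}(z')^{\rho_3(A)}$, where $\rho_3(A)$ counts the $0$'s above the~$1$ in the first column. Set $w=y-x-1$ and $z'=a(1,s)/b(1,s)$. Treating the ASMs with $A_{11}=1$ and with $A_{11}=0$ separately in~\eqref{WA}, and applying Theorem~\ref{main}, gives
\begin{multline*}Z^\DPP_n\bigl(x,w;(z,1,\dots,1);(s,0,\dots,0)\bigr)=\\
f(s,s)\,b(1,s)^{n-1}\left(Z^{\mathrm{adj}}_n(0,0)+\frac{a(z,s)}{z\,a(1,s)}\bigl(Z^{\mathrm{adj}}_n(z,z')-Z^{\mathrm{adj}}_n(0,0)\bigr)\right).\end{multline*}
Here, $Z^{\mathrm{adj}}_n(0,0)$ is the value of~\eqref{BDZ} at $z_1=0$ and $z_2=1$. Thus, the adjacent-boundary generating function is determined by weighted sums over DPPs. The weights are not monomials in $z$ and~$z'$, so this does not supply a DPP statistic matching~$\rho_3$, the lack of which is noted in~\cite[Sec.~7.3]{BDZ13}.

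\subsection{The number of classes}
In this section, it is shown that $(\kappa_1,\dots,\kappa_k)$ takes at least $n!/(n-k)!$ different values, which gives the estimate quoted in Section~\ref{intro}. The argument uses the description of DPPs without special parts by their multisets of parts, due to Striker~\cite{Str11}.

For each $v$ with $n-k<v\le n$, choose $c_v\in\{0,\dots,v-1\}$, and form the weakly decreasing list containing $c_v$ copies of~$v$. Write the list in rows, beginning a new row whenever the next part would otherwise be special. Then all parts of row~$i$ are at least $\lambda_i$, and all parts of row $i+1$ are at most~$\lambda_i$. If $D_{ii}=\lambda_i$, or if $D_{ij}=D_{i+1,j}$ for some~$j$, then the list would contain $\lambda_i$ copies of~$\lambda_i$, which is excluded. Hence the array is an element $D$ of $\DPP(n)$ with no special parts.

For this DPP, $\kappa_{n+1-v}(D)$ is $c_v$ plus the number of parts in position~$v$. Such parts are at least~$v$, and the position of a part depends only on the list up to that part. So, $\kappa_{n+1-v}(D)$ depends only on $c_n,\dots,c_v$, and is strictly increasing in~$c_v$. It follows that $c_n,c_{n-1},\dots$ can be recovered successively from $\kappa_1(D),\kappa_2(D),\dots$, and that the $n!/(n-k)!$ choices give distinct values.

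\subsection{The bulk statistics}\label{limits}
In this section, it is explained why $\nu$ and $\mu$ do not appear in Theorem~\ref{equi}.

For $n\ge4$, the statistic $\nu$ cannot simply be appended to $\kappa_1,\dots,\kappa_k$. The only objects with $\nu=0$ are the identity matrix, for which $\kappa_3=1$, and the empty DPP, for which $\kappa_3=0$.

Nor is the obstruction removed by a different interpretation of the same polynomial. Set $w=y-x-1$ in~\eqref{ZD0}, and regard the result as a polynomial in $x$, $y$ and~$\bz$. A DPP with $\nu=1$ is a single row of some length~$l$, consisting of a part $d>l$ followed by~$1$'s. The coefficient of $x$ is therefore
\[\sum_{1\le l<d\le n}z_lz_d\prod_{v=1}^{l-1}\bigl(1+(y-1)z_v\bigr)=\sum_{r=2}^n(y-1)^{r-2}\,e_r(z_1,\dots,z_n),\]
where $e_r$ is an elementary symmetric polynomial. If $n\ge3$ and $z_4=\dots=z_n=1$, then the coefficient of $xz_1z_2z_3$ is $y^{n-2}-y^{n-3}$. Hence, once $x$, $y$ and three of the $z_i$ are retained, the polynomial has a negative coefficient, and is not the generating function of any statistics. The problem of extending the quadruple $(\nu,\mu,\rho_1,\rho_2)$ itself by a natural fifth statistic is thus not settled here.

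\subsection{Related multivariate results}
In this section, the earlier work which is closest to the constructions of this paper is identified.

ASM generating functions with variables attached to several rows were studied by Behrend~\cite{Beh13}. The polynomial~\eqref{ZA0} is, up to normalization, the generating function of Fischer and Schreier-Aigner~\cite{FS23} for arrowed monotone triangles with bottom row $1,\dots,n$. Besides its interpretation in~\cite{FS23} by set-valued plane partitions, it has a Schur expansion indexed by totally symmetric plane partitions~\cite{FS24}, and further lattice path models due to H\"ormayer and Schreier-Aigner~\cite{HS26}. The case $\bs=\bo$ of Theorem~\ref{main} differs from these results in that the sum is over $\DPP(n)$ itself, for all values of the variables, and the general case adds a variable for each column.

The weights~\eqref{WD} depend on parameters carried by the horizontal, vertical and diagonal lines of the grid. Weights of this general kind have been used for lozenge tilings of a hexagon by Zinn-Justin~\cite[Sec.~3]{Zin06}. Finally, the number of rows, and the number of parts $D_{ij}$ with a prescribed value of $D_{ij}-j+i$, which resemble the two terms of~\eqref{ell}, occur as statistics in the work of Fischer~\cite{Fis19} relating column strict shifted plane partitions to alternating sign trapezoids.

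\end{document}
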